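\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar t}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\lo}{\underline{q}}
\newcommand{\hi}{\overline{q}}
\newcommand{\lk}{\leftrightarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Likelihood landscape of Markov models on a tree\\ with arbitrary short branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the population log-likelihood of a Markov process on a tree observed at the leaves. Clancy, Lyu and Roch proved that it is strongly concave on a box around the truth for the symmetric two-state model, when all flip probabilities have the same small order $\delta$. We remove the restriction on the model and the comparability of the branches. For the general Markov model on any number of states, and for branch-length estimation under any reversible rate matrix, strong concavity holds on a box once all branches are shorter than a constant independent of the tree. There is no lower bound on the lengths, and internal ones may vanish. The Hessian then need not be diagonally dominant, and we use a data-dependent positive semidefinite decomposition instead. For comparable branches we find the optimal form of the earlier theorem. Hessian entries at distance $N$ are $O((C\delta)^{\lfloor N/2\rfloor})$, which doubles the known exponent, and there is a matching lower bound. The log-likelihood is concave on a box $[\lo,\hi]$ around the truth if $\hi^2\le c\lo$, and need not be if $\hi^2\ge3\lo$.
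\end{abstract}

\section{Introduction}

Fitting a latent variable model by maximum likelihood means maximizing a function that is usually not concave. A basic question is therefore where the population log-likelihood is concave. A nonsingular Fisher information gives concavity in some neighborhood of the true parameter, but this neighborhood may shrink as the dimension grows.

We consider this question for Markov processes on trees, which phylogenetic software fits by local search \cite{Fel,GG}. For arbitrary data the likelihood can have several maxima \cite{Steel,Chor}. Its optimization on a fixed tree has an approximation scheme in the two-state case, but no fully polynomial one unless $\mathrm{RP}=\mathrm{NP}$ \cite{FG}. For data drawn from the model, the population landscape is known to be benign for Gaussian latent trees \cite{DKD}. Clancy, Lyu and Roch \cite{CLR} proved a local result of this kind for the symmetric two-state model with all branches of the same small order. Sequence data, however, have four or more states, and fitted trees have branches of very different lengths. We treat this general situation.

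\subsection{The models}

Let $T=(V,E)$ be a tree with at least three leaves and all degrees equal to $1$ or $3$. We root it at a leaf $o$. The root receives a state in $[k]=\{1,\dots,k\}$, $k\ge2$, with law $\pi$. The state then evolves along each edge $e$, away from $o$, according to a stochastic matrix $q_e=q_e(\theta)$. Only the vector $\sigma$ of leaf states is observed. We consider two parametrizations.
\begin{description}
\item[(G)] (\textit{General Markov model}) The coordinates of $\theta$ are all the off-diagonal entries: $\theta_\alpha=q_e(a,b)$ for $\alpha=(e,a,b)$, $a\ne b$.
\item[(R)] (\textit{Reversible model}) An irreducible rate matrix $Q$, reversible with respect to $\pi$, is fixed. There is one coordinate $\theta_e$ per edge, its length, and $q_e=\exp(\theta_eQ)$. The matrix $Q$ may have zero entries, as in codon models.
\end{description}
We write $\alpha\in e$ if the coordinate $\alpha$ belongs to the edge $e$. The Cavender--Farris--Neyman (CFN) model is the linear subfamily of (G) with $k=2$, $\pi$ uniform, and one flip probability $q_e(1,2)=q_e(2,1)$ per edge.

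\subsection{The maximum likelihood landscape}

Let $\theta^*$ be the true parameter and $p_e=q_e(\theta^*)$. Let $P$ and $\E$ denote the true law and its expectation, and let $\pi_y$ be the true law of the state at $y$. Let $L=L(\theta;\sigma)$ be the probability of $\sigma$ under $\theta$, given $\sigma_o$. The root law contributes a separate concave term to the log-likelihood, which we omit. We study
\[
\ell(\theta)=\E\log L(\theta;\sigma),\qquad \bH(\theta)=\nabla^2\ell(\theta).
\]

In a single branch length, the likelihood has at most one stationary point for the simplest models \cite{FT,DM}. This already fails for the Kimura two-parameter model with general data \cite{DM}. For the CFN model with all true and candidate flip probabilities of order $\delta$, Clancy, Lyu, Roch and Sly \cite{CLRS} showed that ancestral reconstruction is insensitive to the parameters. Building on this, \cite[Theorem 1]{CLR} shows, uniformly in $T$, that the diagonal entries of $-\bH$ are of order $1/\delta$ and that
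\begin{equation}\label{eq:old}
|\bH_{e,f}|=O\big((C\delta)^{\lfloor (N-1)_+/4\rfloor}\big),\qquad N=\dist(e,f).
\end{equation}
Strong concavity follows by diagonal dominance. Finite-sample and algorithmic consequences are derived in \cite{CLR2}.

\subsection{Contribution}

We improve the theorem of \cite{CLR} in three ways.
\begin{description}
\item[1.] (\textit{General models and arbitrary short branches}; Thm.~\ref{thm:main}, Cor.~\ref{cor:main}) In both (G) and (R), $\ell$ is strongly concave on a box around $\theta^*$, with no lower bound on the branch lengths and no relation between them. The curvature at an edge is governed by an effective length defined through cuts.
\item[2.] (\textit{Optimal decay}; Thm.~\ref{thm:decay}) For comparable branches, the best exponent in \eqref{eq:old} is $\lfloor N/2\rfloor$.
\item[3.] (\textit{Optimal box}; Thm.~\ref{thm:box}) For comparable branches, we determine up to a constant which boxes $[\lo,\hi]$ are always regions of concavity, and we find $\bH$ to first order on them. Their side can be of order $\sqrt\delta$, compared with $\delta$ in \cite{CLR}.
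\end{description}
As in \cite{CLR}, the branches must be short. We do not reach the reconstruction threshold, and we consider only the population landscape.

\subsection{Organization}

Section~\ref{sec:results} states the results and outlines the method. Section~\ref{sec:prelim} expresses the Hessian through messages. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:comp} proves Theorems~\ref{thm:decay} and~\ref{thm:box}. Three technical lemmas are proved in Section~\ref{sec:tech}.

\section{Statement of main results}\label{sec:results}

\subsection{Assumptions}

Let $t\in[0,\delta]^E$, with $t_e>0$ on the pendant edges. We think of $t_e$ as the length of $e$. Changes on several edges can imitate a change on $e$, which motivates the following definition.

\begin{definition}[Effective length and parameter box]
The \emph{effective length} $\bt_e$ is the maximum of $\prod_{g\in F}t_g$ over all edge sets $F$ whose removal separates the leaves on one side of $e$ from the leaves on the other side. For $\eps>0$, let
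\[
\mathtt B_\eps=\big\{\theta:\ t_e^{1+\eps}\le\theta_\alpha\le\bt_e^{\,1-\eps}\ \text{ for all } e\in E,\ \alpha\in e\big\}.
\]
\end{definition}

We have $t_e\le\bt_e\le\delta$ and $\bt_e>0$.

\begin{assumption}[Parameter regime]\label{ass}
In model (R), $\theta^*=t$. In model (G), $t_e^{1+\eps}\le p_e(a,b)\le t_e$ for all $e$ and $a\ne b$, and $\pi_y(a)\ge\delta^\eps$ for all $y$ and $a$.
\end{assumption}

In both models $\theta^*\in\mathtt B_\eps$. The condition on $\pi_y$ reflects the fact that row $a$ of $q_e$ is used only when the upper end of $e$ is in state $a$. It is automatic for a fixed positive stationary law, and in particular in (R), once $\delta^\eps$ is small.

\subsection{Comments on notation}

Throughout, $\alpha\in e$ and $\beta\in f$. For $e\neq f$ we use the path notation of \cite{CLR}. The path $y_{N+1},y_N,\dots,y_0,y_{-1}$ starts with $e=\{y_{N+1},y_N\}$ and ends with $f=\{y_0,y_{-1}\}$, and $N=\dist(e,f)\ge0$. For $0\le j\le N$, let $w_j$ be the third neighbor of $y_j$ and let $g_j=\{w_j,y_j\}$. Put
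\[
\Pi=\Pi(e,f)=\prod_{j=0}^N\bt_{g_j}\le\delta^{N+1}.
\]
The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $k$, on $Q$ in model (R), and on the constant $K$ of Section~\ref{sec:compstate} where it appears. They never depend on $T$, $t$, $\delta$ or $\eps$.

\subsection{Population likelihood landscape}

\begin{theorem}[Population Hessian for arbitrary short branches]\label{thm:main}
In each of the models (G) and (R) there is $c>0$ with the following property. Let $0<\eps\le1/(2000k)$ and $\delta^\eps\le c$, and let Assumption~\ref{ass} hold. Then for every tree $T$ and every $\theta\in\mathtt B_\eps$:
\begin{description}
\item[(i)] (\textit{Off-diagonal entries}) For $e\ne f$,
\[
|\bH(\theta)_{\alpha\beta}|\le\E|\partial_\alpha\partial_\beta\log L|\le\Pi(e,f)^{1/2-3\eps}\,(\bt_e\bt_f)^{-1/2-3\eps}.
\]
\item[(ii)] (\textit{Curvature})
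\[
\diag\big(\bt_e^{\,-1+22\eps}\big)\preceq-\bH(\theta)\preceq\diag\big(\bt_e^{\,-1-6\eps}\big).
\]
\end{description}
\end{theorem}

Since $\bt_e\le\delta$, and $\ell\le\ell(\theta^*)$ by the nonnegativity of relative entropy, we obtain the following.

\begin{corollary}[Strong concavity]\label{cor:main}
Under the same hypotheses, $\ell$ is $\delta^{-1+22\eps}$-strongly concave on $\mathtt B_\eps$, and $\theta^*$ is its unique maximizer there.
\end{corollary}

For $\eps=1/(2000k)$, the only restriction on the lengths is that they lie below a fixed constant. For lengths of order $\delta$ and $\eps=C/\log(1/\delta)$, both sides of (ii) are of order $1/\delta$, as in \cite{CLR}. Setting $t_e=0$ on some internal edges and freezing their coordinates at $0$ gives the theorem for trees with arbitrarily large degrees.

\begin{remark}[Diagonal dominance fails]\label{rem}
Consider the CFN model on three leaves with flip probabilities $u_1,u_2,u_3$. The probabilities that leaf $i$ differs from the other two, and that all three agree, are
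\begin{equation}\label{eq:star}
U_i=u_i(1-u_j-u_l)+u_ju_l\quad(\{i,j,l\}=\{1,2,3\}),\qquad U_0=1-U_1-U_2-U_3.
\end{equation}
Take the true values $(s,s\delta,\delta)$ and the candidate $(s\delta^2,s\delta,\delta)$, which lies in $\mathtt B_\eps$ when $s^\eps\le\delta^2$. As $s\to0$, the block of $-s\bH$ on the first two edges tends to
\[
\frac{1+O(\delta)}{4\delta^4}\,(1-\delta,\delta)^{\otimes2}+\frac{2+O(\delta)}{\delta}\,(\delta,1-\delta)^{\otimes2}.
\]
Hence $|\bH_{12}|/\sqrt{\bH_{11}\bH_{22}}\to1-O(\delta)$. No rescaling makes the off-diagonal part small, so (ii) does not follow from entrywise decay as it does in \cite{CLR}.
\end{remark}

\subsection{Sharp results for comparable branches}\label{sec:compstate}

Fix $K\ge2$. In the next two theorems we work in model (G) and assume
\begin{equation}\label{eq:comp}
\delta/K\le p_e(a,b)\le K\delta\quad(e\in E,\ a\ne b),\qquad\pi_y(a)\ge1/K\quad(y\in V,\ a\in[k]).
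\end{equation}
This includes the setting of \cite{CLR}.

\begin{theorem}[Optimal decay]\label{thm:decay}
Assume \eqref{eq:comp} and $\delta\le c$, and let all coordinates of $\theta$ lie in $[\delta/K,K\delta]$.
\begin{description}
\item[(i)] (\textit{Upper bound}) For every $T$ and $e\ne f$, $\ \E|\partial_\alpha\partial_\beta\log L|\le C(C\delta)^{\lfloor N/2\rfloor}$.
\item[(ii)] (\textit{Lower bound}) For every $N\ge0$ there are a tree and edges $e,f$ at distance $N$ with the following property. For every CFN parameter $\theta$ as above, there is a CFN parameter $\theta^*$ satisfying \eqref{eq:comp} for which the Hessian in the flip probabilities has $|\bH(\theta)_{e,f}|\ge c(c\delta)^{\lfloor N/2\rfloor}$.
\end{description}
\end{theorem}

\begin{theorem}[Optimal box]\label{thm:box}
Assume \eqref{eq:comp}. Let $0<\lo\le\delta/K$ and $K\delta\le\hi\le1/k$, and put $\zeta=\hi^2/\lo$.
\begin{description}
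\item[(i)] (\textit{Concavity}) If $\zeta\le c$, then for every $T$ and every $\theta$ with all coordinates in $[\lo,\hi]$,
\[
(1-C\zeta)D\preceq-\bH(\theta)\preceq(1+C\zeta)D,\qquad D=\diag\Big(\frac{\pi_x(a)\,p_e(a,b)}{q_e(a,b)^2}\Big),
\]
where $x$ is the endpoint of $e$ closer to the root.
\item[(ii)] (\textit{Failure of concavity}) If $K=3$, $\delta\le c$ and $\zeta\ge3$, there is a three-leaf CFN model satisfying \eqref{eq:comp} for which $\ell$ is not concave in the flip probabilities on $[\lo,\hi]^3$.
\end{description}
\end{theorem}

\subsection{Sketch of analysis}

We work with the messages of Felsenstein's pruning algorithm \cite{Fel}; see \cite{KG} for their use in computing Hessians. The decomposition along the path from $e$ to $f$ is that of \cite{CLR}. In place of their analysis of blocks of four vertices, we dominate the true law by a product measure times a power $\lambda<1$ of a normalized candidate likelihood. This power cancels half of the denominator of a Hessian entry, and each vertex of the path then contributes about $\bt_{g_j}^{\,1/2}$. The moment bounds behind this (Lemma~\ref{lem:mom}) take the place of the insensitivity theorem of \cite{CLRS}. They use square roots of likelihood ratios, which are a familiar potential for belief propagation \cite{MNS}. The cancellation in Lemma~\ref{lem:path} is the switching argument of Karlin and McGregor \cite{KM}, and Theorem~\ref{thm:box} uses a standard Peierls argument.

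The main new step handles the pairs in Remark~\ref{rem}. For each $\sigma$ we group the edges into paths along which the two incoming messages conflict strongly. Within a group we keep the outer product of the scores intact, since it is positive semidefinite. The rest of the Hessian is smaller by a power of $\bt_e\bt_f$. We bound the outer products from below on the event that the leaves look as if one change had occurred on a given edge.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Effective lengths}

For an edge $g=\{w,y\}$, put $t_{w\to y}=t_g$ if $w$ is a leaf. Otherwise put $t_{w\to y}=\max(t_g,\,t_{w'\to w}t_{w''\to w})$, where $w',w''$ are the other two neighbors of $w$. A separating set in the definition of $\bt_g$ either contains $g$ or cuts $g$ off from all the leaves on one side. Hence $\bt_g=\max(t_{w\to y},t_{y\to w})$.

\begin{lemma}[Effective lengths]\label{lem:eff}
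\begin{description}
\item[(i)] If $g,g',g''$ are the edges at a vertex, then $\bt_{g'}\bt_{g''}\le\bt_g$.
\item[(ii)] Every edge $g$ of the path from $e$ to $f$ satisfies $\Pi\le\bt_g/\bt_e\le1/\Pi$.
\item[(iii)] If $\Pi>(\bt_e\bt_f)^{1/4}$, then $t_{w_j\to y_j}=\bt_{g_j}$ for all $j$.
\item[(iv)] If $\delta^s\le1/4$, then $\sum_{f\ne e}\Pi(e,f)^s\le8\delta^s$.
\end{description}
\end{lemma}

\begin{proof}
Let $a,a',a''\le1$ be the directed values entering the vertex. Then $\bt_g=\max(a,a'a'')$, and similarly for $g'$ and $g''$. Each of the four terms in $\bt_{g'}\bt_{g''}$ is at most $a$ or at most $a'a''$. This proves (i), and (ii) follows by iteration. If $t_{w_j\to y_j}<\bt_{g_j}$, then $\bt_{g_j}$ is the product of the other two values entering $y_j$. In that case a path edge $g$ at $y_j$ satisfies $\Pi\le\bt_{g_j}\le\bt_g\le\min(\bt_e,\bt_f)/\Pi$, which proves (iii). For (iv), at most $2^{N+2}$ edges lie at distance $N$ from $e$.
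\end{proof}

\subsection{Messages and derivatives}

Let $|q_g|$ be the largest off-diagonal entry of $q_g$. Whenever we use messages, $|q_g|\le1/(2k)$ and the pendant matrices are positive. For a nonzero vector $\psi\ge0$, let $\|\psi\|$ be its largest entry, let $\hat\psi=\psi/\|\psi\|$, and let $\rho(\psi)$ be the second largest entry of $\hat\psi$. Thus
\begin{equation}\label{eq:rho}
\hat\psi(i)\hat\psi(j)\le\rho(\psi)\qquad(i\ne j).
\end{equation}
Products of vectors are entrywise.

For $g=\{w,y\}$, let $q_{yw}(i,j)$ be the entry of $q_g$ in which $y$ has state $i$ and $w$ has state $j$. The messages before and after crossing $g$ are
\[
h_{w\to y}=\begin{cases}\mathbf 1_{\{\sigma_w\}}&\text{if $w$ is a leaf},\\ m_{w'\to w}\,m_{w''\to w}&\text{otherwise},\end{cases}
\qquad m_{w\to y}=q_{yw}\,h_{w\to y}.
\]
They are positive, except for $h$ at a leaf, and they satisfy
\begin{equation}\label{eq:edge}
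m_{w\to y}\ge\tfrac12h_{w\to y},\qquad\|m_{w\to y}\|\le2\|h_{w\to y}\|.
\end{equation}
The true messages $\tilde h,\tilde m$ are defined in the same way from $(p_g)$, with an extra factor $\pi(\sigma_o)$ at the root leaf. A sum $\sum_\sigma$ of a function of one message runs over the leaves on which that message depends. Each $\tilde\psi(i)$ is a conditional or joint probability of those leaves, so $\sum_\sigma\tilde\psi(i)\le1$.

Write $L_\alpha,L_{\alpha\beta}$ for the derivatives of $L$, and
\[
s_\alpha=L_\alpha/L,\qquad Y_{\alpha\beta}=\partial_\alpha\partial_\beta\log L=L_{\alpha\beta}/L-s_\alpha s_\beta .
\]
For $e=\{x,y\}$ we have $L=h_{x\to y}^\top q_{xy}h_{y\to x}$. The first two derivatives of $q_e$ are bounded, so
\begin{equation}\label{eq:S}
|s_\alpha|,\ |L_{\alpha\beta}|/L\le CS_e\quad(\alpha,\beta\in e),\qquad\text{where } S_e=\|h_{x\to y}\|\,\|h_{y\to x}\|/L.
\end{equation}

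Now let $e\ne f$. The messages entering $\{y_0,\dots,y_N\}$ are $m_j=m_{w_j\to y_j}$ for $0\le j\le N$, together with $m_{-1}=m_{y_{-1}\to y_0}$ and $m_{N+1}=m_{y_{N+1}\to y_N}$. They depend on disjoint sets of leaves. For $\tau=(\tau_0,\dots,\tau_N)\in[k]^{N+1}$, put
\[
\nu^\circ(\tau)=\prod_{j=0}^N\hat m_j(\tau_j)\prod_{j=1}^Nq_{y_jy_{j-1}}(\tau_j,\tau_{j-1}),\qquad
\nu(\tau)=\hat m_{N+1}(\tau_N)\,\nu^\circ(\tau)\,\hat m_{-1}(\tau_0),
\]
and
\[
W=\sum_\tau\nu(\tau)=\frac{L}{\prod_{j=-1}^{N+1}\|m_j\|},\qquad
W'=\frac{\|h_{y_N\to y_{N+1}}\|}{\prod_{j=-1}^{N}\|m_j\|},\qquad
\Delta=\prod_{j=0}^N\rho(m_j).
\]
We write $\tau\perp\tau'$ if $\tau_j\ne\tau'_j$ for every $j$.

\begin{lemma}[The Hessian along a path]\label{lem:path}
Let $A=\hat m_{N+1}$ and $Z=\hat m_{-1}$, and let $A'=\partial_\alpha m_{N+1}/\|m_{N+1}\|$ and $Z'=\partial_\beta m_{-1}/\|m_{-1}\|$. Then
\begin{equation}\label{eq:switch}
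W^2Y_{\alpha\beta}=\sum_{\tau\perp\tau'}\nu^\circ(\tau)\nu^\circ(\tau')\,A'(\tau_N)A(\tau'_N)\,\big[Z'(\tau_0)Z(\tau'_0)-Z(\tau_0)Z'(\tau'_0)\big].
\end{equation}
Moreover, $|Y_{\alpha\beta}|\le C^{N+1}\Delta/W^2$ and $|L_{\alpha\beta}|/L\le C^{N+1}/W$.
\end{lemma}

\begin{proof}
Expanding $LL_{\alpha\beta}-L_\alpha L_\beta$ gives \eqref{eq:switch} with the sum over all pairs. If $\tau$ and $\tau'$ agree somewhere, take the largest such index $j$ and exchange their coordinates $0,\dots,j$. This involution negates the bracket and preserves the rest of the summand, so these pairs cancel. The two bounds follow because $|A'|,|Z'|\le C$ by \eqref{eq:edge}, $\nu^\circ\le1$, and $\nu^\circ(\tau)\nu^\circ(\tau')\le\Delta$ for $\tau\perp\tau'$ by \eqref{eq:rho}.
\end{proof}

\subsection{A change of measure}

Fix $\lambda\in[1/2,1]$. For a message $\psi$ with true counterpart $\tilde\psi$, define
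\[
\mu[\psi]=\sum_{i:\,\tilde\psi(i)>0}\tilde\psi(i)\,\hat\psi(i)^{-\lambda},\qquad B[\psi]=\sum_\sigma\rho(\psi)^{\lambda/2}\mu[\psi].
\]
The following lemma is proved in Section~\ref{sec:tech}.

\begin{lemma}[Moments of misspecified messages]\label{lem:mom}
There is $\eta=\eta(k)>0$ with the following property. Suppose that
\begin{equation}\label{eq:dom}
|q_g|\le\eta\quad\text{and}\quad p_g(a,b)\le\eta\,q_g(a,b)^\lambda\qquad(g\in E,\ a\ne b).
\end{equation}
Then for $g=\{w,y\}$, $h=h_{w\to y}$ and $m=m_{w\to y}$:
\begin{description}
\item[(i)] $\sum_\sigma\mu[h]\le k^2$ and $\sum_\sigma\mu[m]\le k^2$.
\item[(ii)] $B[h]=0$ if $w$ is a leaf, and $B[h]\le B[m_{w'\to w}]B[m_{w''\to w}]$ otherwise.
\item[(iii)] $B[m]\le C(|q_g|^{\lambda/2}+B[h])$ and $\sum_\sigma\rho(m)\mu[m]\le C(|q_g|+B[h])$.
\end{description}
\end{lemma}

If all $|q_g|$ are at most a sufficiently small number $s$, then (ii) and (iii) give by induction
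\begin{equation}\label{eq:Bhom}
B[m]\le Cs^{\lambda/2}.
\end{equation}

\begin{lemma}[Change of measure]\label{lem:change}
Assume \eqref{eq:dom} and let $e\ne f$. Then
\begin{equation}\label{eq:change}
P(\sigma)\le C^{N+1}W^\lambda\prod_{j=-1}^{N+1}\mu[m_j],\qquad
\|\tilde h_{y_N\to y_{N+1}}\|\le C^{N+1}W'^\lambda\prod_{j=-1}^{N}\mu[m_j].
\end{equation}
In particular, $\E W^{-\lambda}\le C^{N+1}$ and $\E S_e^\lambda\le C$. If $0\le F\le C^{N+1}\Delta/W^2$ and $F\le\Lambda$ for a number $\Lambda$, then
\begin{equation}\label{eq:interp}
\E F\le C^{N+1}\Lambda^{1-\lambda/2}\prod_{j=0}^NB[m_j].
\end{equation}
\end{lemma}

\begin{proof}
Expand $P(\sigma)$ and $\tilde h_{y_N\to y_{N+1}}$ over the at most $k^{N+1}$ labelings $\tau$ of the path. Entrywise, $p_g\le2q_g^\lambda$ and $\tilde m_j\le\mu[m_j]\,\hat m_j^\lambda$. Since $\nu(\tau)\le W$ and $\nu^\circ(\tau)\hat m_{-1}(\tau_0)\le W'$, this gives \eqref{eq:change}. The sum of $\prod_j\mu[m_j]$ over $\sigma$ factorizes, so $\E W^{-\lambda}\le C^{N+1}$. For $f$ adjacent to $e$ we have $S_e\le2/W$, so $\E S_e^\lambda\le C$. Finally, $W^\lambda F\le(C^{N+1}\Delta)^{\lambda/2}\Lambda^{1-\lambda/2}$, and \eqref{eq:interp} follows in the same way.
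\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $\theta\in\mathtt B_\eps$, and put $\lambda=1-2\eps$ and $\Theta=\bt_e\bt_f$. Since $\delta^\eps$ is small, each constant $C$ that we meet is at most $\delta^{-\eps/2}$. In particular $C^{N+1}\le\Pi^{-\eps}$. We use this without comment.

For distinct states, write $a\sim b$ always in (G), and when $Q(a,b)>0$ in (R). Let $d$ be the distance in this connected undirected graph. In (R), the exponential series shows that, for small $s\ge0$,
\begin{equation}\label{eq:exp}
c\,s^{d(a,b)}\le e^{sQ}(a,b)\le Cs^{d(a,b)},\qquad|Qe^{sQ}(a,b)|\le Cs^{(d(a,b)-1)_+}.
\end{equation}
Since $(1+\eps)\lambda\le1-\eps$, in both models $p_g(a,b)\le C\delta^\eps q_g(a,b)^\lambda$ for $a\ne b$. Also $|q_g|\le C\bt_g^{\,1-\eps}$. Thus \eqref{eq:dom} holds.

We need two deterministic lemmas, both proved in Section~\ref{sec:tech}.

\begin{lemma}[Deterministic bounds]\label{lem:det}
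For every $\sigma$:
\begin{description}
\item[(i)] $\min_i\hat m_{w\to y}(i)\ge4t_{w\to y}^{2k}$ and $S_e\le\bt_e^{\,-2k}$.
\item[(ii)] $|s_\alpha|\le C\bt_e^{\,-1-2\eps}$, and $|L_{\alpha\beta}|/L\le C\Theta^{-1-2\eps}$ for $e\ne f$.
\item[(iii)] $P(\sigma)\ge\bt_e^{\,1+2\eps}\,\tilde h_{x\to y}(a)\,\tilde h_{y\to x}(b)$ for $e=\{x,y\}$ and $a\sim b$.
\end{description}
\end{lemma}

Let $m,m',m''$ be the messages entering an internal vertex along its edges $g,g',g''$. We say that $g$ and $g'$ are \emph{linked} if
\[
\|\hat m\,\hat m'\|<\min_i\hat m''(i).
\]
This depends on $\sigma$. Write $e\lk f$ if $e=f$, or if every two consecutive edges of the path from $e$ to $f$ are linked.

\begin{lemma}[Links]\label{lem:link}
The relation $\lk$ is an equivalence relation. For $e\ne f$:
\begin{description}
\item[(i)] If $e\lk f$, then $S_eS_f\le4^{N+1}\Delta/W^2$.
\item[(ii)] Otherwise, $S_e\le4^{N+1}\prod_{j=0}^N(\min_i\hat m_j(i))^{-2}$.
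\end{description}
\end{lemma}

\subsection{Bounding the entries of the Hessian}

By Lemma~\ref{lem:mom}, there is $C_1\ge1$ with $B[m_{w\to y}]\le C_1(\bt_g^{\,1/2-3\eps/2}+B[h_{w\to y}])$, where $g=\{w,y\}$. Induction with Lemmas~\ref{lem:eff}(i) and~\ref{lem:mom}(ii) gives $B[m_{w\to y}]\le\bt_g^{\,1/2-2\eps}/(2C_1)$. Hence
\begin{equation}\label{eq:B}
B[m_{w\to y}],\ B[h_{w\to y}]\le\bt_g^{\,1/2-2\eps}.
\end{equation}
Since $(1+2\eps)(1-\lambda/2)\le1/2+3\eps$, \eqref{eq:interp} now shows that
\begin{equation}\label{eq:F}
0\le F\le\min\big(C^{N+1}\Delta/W^2,\ C\Theta^{-1-2\eps}\big)\quad\Longrightarrow\quad\E F\le\Pi^{1/2-3\eps}\Theta^{-1/2-3\eps}.
\end{equation}
By Lemmas~\ref{lem:path} and~\ref{lem:det}(ii), this applies to $F=|Y_{\alpha\beta}|$. Part (i) of the theorem follows.

Next, $\E S_e^\lambda\le C$ and Lemma~\ref{lem:det}(i) give
\begin{equation}\label{eq:ES}
\E S_e\le C\bt_e^{\,-4k\eps}.
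\end{equation}
For $\alpha,\beta\in e$, \eqref{eq:S} and Lemma~\ref{lem:det}(ii) therefore give
\[
\E|Y_{\alpha\beta}|\le C\,\E S_e+C\bt_e^{\,-(1+2\eps)(2-\lambda)}\,\E S_e^\lambda\le\bt_e^{\,-1-5\eps}.
\]
By Lemma~\ref{lem:eff}(iv), the symmetric matrix $(\Theta^{1/2+3\eps}\bH_{\alpha\beta})$ has absolute row sums at most $k^2(\delta^\eps+8\delta^{1/4})\le1$. This proves the upper bound in part (ii).

\subsection{Splitting off a positive semidefinite part}

Define $R$ by
\begin{equation}\label{eq:split}
-Y_{\alpha\beta}=\mathbf 1_{\{e\lk f\}}s_\alpha s_\beta-R_{\alpha\beta}.
\end{equation}
Thus $R_{\alpha\beta}=L_{\alpha\beta}/L$ if $e\lk f$, and $R_{\alpha\beta}=Y_{\alpha\beta}$ otherwise. Put $\omega_e=\bt_e^{\,-1+21\eps}$. Let $M_{\alpha\beta}=\Pi(e,f)^{1/4}$ for $e\neq f$ and $M_{\alpha\beta}=\delta^{1/4}$ for $e=f$. By Lemma~\ref{lem:eff}(iv), the operator norm of $M$ is at most $9k^2\delta^{1/4}$. We claim that
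\begin{equation}\label{eq:R}
\E|R_{\alpha\beta}|\le M_{\alpha\beta}\sqrt{\omega_e\omega_f}.
\end{equation}
For $e=f$ this follows from \eqref{eq:S} and \eqref{eq:ES}. Let $e\ne f$.

\medskip\noindent\textbf{Case $\Pi\le\Theta^{1/(20k)}$.} We have $|R_{\alpha\beta}|\le|Y_{\alpha\beta}|+\mathbf 1_{\{e\lk f\}}|s_\alpha s_\beta|$. By \eqref{eq:S} and Lemmas~\ref{lem:det}(ii) and~\ref{lem:link}(i), we may apply \eqref{eq:F} to $F=|R_{\alpha\beta}|$. Since $\Pi^{1/4-3\eps}\le\Theta^{1/(100k)}\le\Theta^{20\eps}$, we get $\E|R_{\alpha\beta}|\le\Pi^{1/4}\Theta^{-1/2+17\eps}$. This implies \eqref{eq:R}.

\medskip\noindent\textbf{Case $\Pi>\Theta^{1/(20k)}$.} If $e\not\lk f$, then $S_e\le\Pi^{-4k}$ by Lemmas~\ref{lem:eff}(iii), \ref{lem:det}(i) and~\ref{lem:link}(ii). So for every $\sigma$,
\[
|R_{\alpha\beta}|\le|L_{\alpha\beta}|/L+C\Pi^{-4k}S_f.
\]
By Lemmas~\ref{lem:path} and~\ref{lem:det}(ii), $|L_{\alpha\beta}|/L\le C^{N+1}W^{-\lambda}\Theta^{-3\eps}$. Lemma~\ref{lem:change} and \eqref{eq:ES} now give
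\[
\E|R_{\alpha\beta}|\le\Pi^{1/4-5k}\,\Theta^{-4k\eps}\le\Pi^{1/4}\,\Theta^{-1/4-4k\eps}.
\]
This also implies \eqref{eq:R}.

\subsection{Bounding the positive semidefinite part}

Fix a coordinate $\alpha\in e=\{x,y\}$, with $x$ closer to the root. In (G), $\alpha$ determines a pair of states $(a,b)$. In (R), we fix any pair $a\sim b$. Write $h=h_{x\to y}$ and $h'=h_{y\to x}$. The law of the leaves when the transition $a\to b$ is forced on $e$ is
\[
P^\alpha(\sigma)=\tilde h(a)\,\tilde h'(b)/\pi_x(a).
\]
By Lemma~\ref{lem:det}(iii), $P\ge\bt_e^{\,1+3\eps}P^\alpha$. Let $G_\alpha$ be the set of $\sigma$ such that
\begin{enumerate}
\item[(a)] $h(i)\le\bt_e^{\,1-8\eps}h(a)$ for all $i\ne a$, and $h'(i)\le\bt_e^{\,1-8\eps}h'(b)$ for all $i\ne b$;
\item[(b)] $S_f\le\Pi(e,f)^{3/4}S_e$ for all $f\ne e$ with $e\lk f$.
\end{enumerate}

\noindent\textbf{The probability of $G_\alpha$.} By \eqref{eq:rho}, $h(i)/h(a)\le\rho(h)/\hat h(a)^2$ for $i\ne a$. Hence
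\[
\E^\alpha\max_{i\ne a}\big(h(i)/h(a)\big)^{\lambda/2}\le\delta^{-\eps}B[h]\le\delta^{-\eps}\bt_e^{\,1/2-2\eps},
\]
and likewise for $h'$. Since $(1-8\eps)\lambda/2\le1/2-4\eps$, Markov's inequality shows that (a) fails with $P^\alpha$-probability at most $2\delta^\eps$.

Now fix $f\ne e$, on either side of $e$. By \eqref{eq:edge}, $WS_e\ge W'/2$. So if $e\lk f$, Lemma~\ref{lem:link}(i) gives $S_f/S_e\le4^{N+2}\Delta/W'^2$. This bound depends only on the leaves on the side of $e$ containing $f$. Under $P^\alpha$ their law is at most $\delta^{-\eps}\|\tilde h_{y_N\to y_{N+1}}\|$. By \eqref{eq:change} and \eqref{eq:B},
\[
\E^\alpha\big[\mathbf 1_{\{e\lk f\}}(S_f/S_e)^{\lambda/2}\big]\le\delta^{-\eps}C^{N+1}\Pi^{1/2-2\eps}\le\Pi^{1/2-4\eps}.
\]
Thus (b) fails at $f$ with $P^\alpha$-probability at most $\Pi^{1/10}$. These bounds sum to at most $8\delta^{1/10}$. Consequently $P^\alpha(G_\alpha)\ge1/2$, and
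\begin{equation}\label{eq:PG}
P(G_\alpha)\ge\tfrac12\bt_e^{\,1+3\eps}.
\end{equation}

\noindent\textbf{The scores on $G_\alpha$.} For $\beta\in e$, (a) gives
\[
1/S_e=\hat h^\top q_e\hat h'=q_e(a,b)+O(\bt_e^{\,1-8\eps}),\qquad
s_\beta/S_e=\partial_\beta q_e(a,b)+O(\bt_e^{\,1-8\eps}).
\]
Here $\partial_\beta q_e(a,b)$ equals $\mathbf 1_{\{\beta=\alpha\}}$ in (G) and $Q(a,b)+O(\theta_e)$ in (R). Therefore, on $G_\alpha$,
\begin{equation}\label{eq:onG}
S_e\ge\bt_e^{\,-1+9\eps},\qquad s_\alpha\ge cS_e,\qquad|s_\beta|\le\delta^{1/4}S_e\quad(\beta\in e,\ \beta\ne\alpha).
\end{equation}

\noindent\textbf{Conclusion.} Fix a vector $v$ and put $z_\alpha=\sqrt{\omega_e}\,|v_\alpha|$. By Lemma~\ref{lem:eff}(ii), $\sqrt{\omega_e/\omega_f}\le\Pi^{-1/2}$. So (b), \eqref{eq:S} and \eqref{eq:onG} show that, on $G_\alpha$,
\[
\sqrt{\omega_e}\,\Big|\sum_{f\lk e}\sum_{\beta\in f}v_\beta s_\beta\Big|\ge S_e\,\big(cz_\alpha-C(Mz)_\alpha\big)_+.
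\]
For a given $\sigma$, each class $\mathcal C$ of $\lk$ contains at most one $\alpha$ with $\sigma\in G_\alpha$. Indeed, by (b) the edge $e$ is the strict maximizer of $S$ in its class, and by (a) it determines $(a,b)$. Using \eqref{eq:PG} and \eqref{eq:onG}, we obtain
\[
\E\sum_{\mathcal C}\Big(\sum_{f\in\mathcal C}\sum_{\beta\in f}v_\beta s_\beta\Big)^2
\ge\sum_\alpha\frac{\bt_e^{\,1+3\eps}\,\bt_e^{\,-2+18\eps}}{2\omega_e}\big(cz_\alpha-C(Mz)_\alpha\big)_+^2
=\tfrac12\big\|(cz-CMz)_+\big\|_2^2 .
\]
As $M$ has operator norm $O(\delta^{1/4})$, the right side is at least $c^2\|z\|_2^2/4$. By \eqref{eq:split} and \eqref{eq:R},
\[
-v^\top\bH v\ge\tfrac14c^2\|z\|_2^2-z^\top Mz\ge\tfrac18c^2\sum_\alpha\omega_ev_\alpha^2\ge\sum_\alpha\bt_e^{\,-1+22\eps}v_\alpha^2 .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proofs for comparable branches}\label{sec:comp}

\subsection{Proof of Theorem~\ref{thm:decay}}

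\noindent\textbf{Upper bound.} Choose $\lambda$ so that $\delta^{1-\lambda}=\eta/K^2$. Then \eqref{eq:dom} holds and $\delta^\lambda\le C\delta$. By \eqref{eq:Bhom} and Lemma~\ref{lem:mom}(ii), $B[h]\le C\delta$ for every message $h$. Lemma~\ref{lem:mom}(iii) then gives
\begin{equation}\label{eq:first}
\sum_\sigma\rho(m_j)\mu[m_j]\le C\delta\qquad(-1\le j\le N+1).
\end{equation}
Every entry of every $\hat m_j$ is at least $c\delta$. Hence $|A'|\le CA/\delta$ and $|Z'|\le CZ/\delta$. A constant labeling shows that $W\ge(c\delta)^{N+3}$, so $W^{\lambda-1}\le C^{N+1}$. Since $W\ge\max(\nu(\tau),\nu(\tau'))$, \eqref{eq:switch} yields
\[
W^\lambda|Y_{\alpha\beta}|\le C^{N+1}\delta^{-2}\sum_{\tau\perp\tau'}\min(\nu(\tau),\nu(\tau')).
\]
Fix a maximizing state for each of the $N+3$ messages $m_j$. If $\tau\perp\tau'$, each of these states is missed by $\tau$ or by $\tau'$. So one of the two labelings misses at least $r=\lceil(N+3)/2\rceil$ of them, and
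\[
\min(\nu(\tau),\nu(\tau'))\le\sum_{J\subseteq\{-1,\dots,N+1\},\ |J|=r}\ \prod_{j\in J}\rho(m_j).
\]
By \eqref{eq:change} and \eqref{eq:first}, $\E|Y_{\alpha\beta}|\le C^{N+1}\delta^{r-2}$. Finally, $r-2=\lfloor N/2\rfloor$.

\medskip\noindent\textbf{Lower bound.} Take the caterpillar whose leaves are $y_{N+1},w_N,\dots,w_0,y_{-1}$. Let $u_g$ be the candidate flip probabilities. The quantity $LL_{ef}-L_eL_f$ is the determinant of a product of $2\times2$ matrices, so
\[
Y_{ef}=\pm L^{-2}\prod_{j=0}^Nu_{g_j}(1-u_{g_j})\prod_{j=1}^N\big(1-2u_{\{y_j,y_{j-1}\}}\big).
\]
The sign is positive exactly when the leaves $y_{N+1}$ and $y_{-1}$ agree.

Group the leaves, in the order listed, into $r=\lfloor(N+3)/2\rfloor$ consecutive pairs. The pairs are joined by edge-disjoint paths of at most three edges. Choose one leaf of the form $w_j$ in each pair. For the moment, let the true flip probability be $\delta$ on the $r$ chosen pendant edges and $0$ elsewhere. Then $Y_{ef}>0$ almost surely. With probability $\delta^r$ all the chosen edges flip. Every pair then disagrees, so $L\le(3K\delta)^r$. At this true parameter,
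\[
\bH_{e,f}\ge\delta^r(c\delta)^{N+1}(3K\delta)^{-2r}\ge c^{N+1}\delta^{\lfloor N/2\rfloor}.
\]
Now $\bH_{e,f}$ is affine in each of the $2N+3$ true flip probabilities. As $K\ge2$, an affine function $\varphi$ satisfies $|\varphi(0)|\le2\max(|\varphi(\delta/K)|,|\varphi(K\delta)|)$. So we can move the zero coordinates into $[\delta/K,K\delta]$ one at a time, losing at most a factor $2^{2N+3}$ in all.\qed

\subsection{Proof of Theorem~\ref{thm:box}}

\noindent\textbf{Part (i).} Note that $\delta\le\hi\le\zeta$ and $\hi^2\le\zeta\delta$. Let $\tau^*$ be the true labeling of $V$. Let $\langle\cdot\rangle$ denote the average over a labeling $\tau$ drawn from the posterior under $\theta$, given $\sigma$. We first show that every internal vertex $y$ satisfies
\begin{equation}\label{eq:peierls}
\E\langle\mathbf 1_{\{\tau_y\ne\tau^*_y\}}\rangle\le C\zeta\delta.
\end{equation}

There are at most $C^n$ connected sets $X\ni y$ of $n$ internal vertices. Such a set meets $2n+1$ edges, of which $n+2$ lie on its boundary. Let $j$ be the number of edges meeting $X$ on which $\tau^*$ changes state. Each value of $j$ has probability at most $C^n\delta^j$.

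If $X$ is a component of $\{\tau\ne\tau^*\}$, then $\tau$ changes state on at least $n+2-j$ boundary edges. Resetting $\tau$ to $\tau^*$ on $X$ is at most $k^n$-to-one. So this event has posterior probability at most $C^n\hi^{\,n+2-j}\lo^{-j}=C^n\zeta^j\hi^{\,n+2-3j}$. The left side of \eqref{eq:peierls} is therefore at most
\[
\sum_{n\ge1}C^n\sum_{j=0}^{2n+1}\delta^j\min\big(1,\zeta^j\hi^{\,n+2-3j}\big).
\]
The inner terms with $j\le1$ are at most $\zeta\delta\,\hi^{\,n-1}$. Those with $j\ge2$ are at most $\delta^2\hi^{\,j-2+(n+2-3j)_+}\le\zeta\delta\,\hi^{\,(n-4)_+/3}$. Summing proves \eqref{eq:peierls}.

For $\alpha=(e,a,b)$, let $\tau_e$ be the ordered pair of states on $e$, and put
\[
\phi_\alpha(\tau)=\mathbf 1_{\{\tau_e=(a,b)\}}-\frac{q_e(a,b)}{q_e(a,a)}\mathbf 1_{\{\tau_e=(a,a)\}}\in[-1,1].
\]
Differentiating $L$ gives
\[
\theta_\alpha\theta_\beta Y_{\alpha\beta}=\mathbf 1_{\{e\ne f\}}\langle\phi_\alpha\phi_\beta\rangle-\langle\phi_\alpha\rangle\langle\phi_\beta\rangle .
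\]
By \eqref{eq:peierls}, replacing $\tau$ by $\tau^*$ changes the expectation of the right side by $O(\zeta\delta)$. Since $\hi^2\le\zeta\delta$, we obtain for all $\alpha,\beta$
\begin{equation}\label{eq:entry}
\theta_\alpha\theta_\beta\bH_{\alpha\beta}=-\mathbf 1_{\{\alpha=\beta\}}\pi_x(a)p_e(a,b)+O(\zeta\delta).
\end{equation}

For distant edges we take $\lambda=1/2$. Condition \eqref{eq:dom} holds because $p_g(a,b)\le\hi=(\zeta\lo)^{1/2}$. Apply \eqref{eq:Bhom} and \eqref{eq:interp} to $F=\theta_\alpha\theta_\beta|Y_{\alpha\beta}|\le2$. This gives $\theta_\alpha\theta_\beta|\bH_{\alpha\beta}|\le(C\hi^{1/4})^{N+1}$. So the entries with $N\ge7$ contribute at most $C\hi^2$ to a row sum, and each row has boundedly many other entries. The error matrix in \eqref{eq:entry} thus has operator norm $O(\zeta\delta)$. Since $\pi_x(a)p_e(a,b)\ge\delta/K^2$, part (i) follows.

\medskip\noindent\textbf{Part (ii).} Take the true flip probabilities $(3\delta,\delta/3,\delta/3)$. Put $z=(3\lo)^{1/2}$, so that $\lo\le z\le\min(\hi,\sqrt\delta)$. Consider the line
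\[
u_1=z^2(1/3-2s),\qquad u_2=u_3=z(1+s),
\]
which is in the box at $s=0$. By \eqref{eq:star}, as polynomials in $s$,
\[
U_1=z^2\big(\tfrac43+s^2+O(z)\big),\qquad U_2=U_3=z\big(1+s+O(z)\big).
\]
Also $U_0'=-2z+O(z^2)$ and $U_0''=2z^2+O(z^3)$ at $s=0$. Hence the second derivative of $\ell$ at $s=0$ is
\[
\tfrac32\cdot3\delta-\tfrac23\delta-2z^2+O(\delta^{3/2})\ge\tfrac{11}6\delta-O(\delta^{3/2})>0.
\]
By continuity, the Hessian has a positive eigenvalue at interior points of the box.\qed

\section{Proof of key technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:mom}}

Write $p=p_{yw}$ and $q=q_{yw}$. When $w$ is internal, write $m'=m_{w'\to w}$ and $m''=m_{w''\to w}$. Terms with zero true weight are omitted from all sums.

\medskip\noindent\textbf{Part (i).} For a message $\psi$, let
\[
\gamma[\psi]=\max_{i\ne l}\sum_\sigma\tilde\psi(l)\big(\psi(i)/\psi(l)\big)^\lambda .
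\]
We have $\hat\psi(l)^{-\lambda}\le1+\sum_{i\ne l}(\psi(i)/\psi(l))^\lambda$. So $\gamma[\psi]\le1$ implies $\sum_\sigma\mu[\psi]\le k^2$.

We prove by induction that $\gamma[h]\le1/16$ and $\gamma[m]\le1/4$. At a leaf $\gamma[h]=0$, and otherwise $\gamma[h]\le\gamma[m']\gamma[m'']\le1/16$. To bound $\gamma[m]$, fix $i\ne l$ and expand $\tilde m(l)=\sum_jp(l,j)\tilde h(j)$. In the term $j=l$ and in the terms $j\neq l$ we use, respectively,
\[
\frac{m(i)}{m(l)}\le\frac{2\big(h(i)+k|q_g|\,\|h\|\big)}{h(l)},\qquad
\frac{m(i)}{m(l)}\le\frac{2\|h\|}{q(l,j)h(j)}.
\]
By \eqref{eq:dom} and the subadditivity of $s\mapsto s^\lambda$,
\[
\gamma[m]\le2\gamma[h]+2\big((k\eta)^\lambda+\eta\big)\sum_\sigma\mu[h]\le\tfrac18+2k^2\big(\sqrt{k\eta}+\eta\big).
\]
This is at most $1/4$ when $\eta$ is small.

\medskip\noindent\textbf{Part (ii).} At a leaf $\rho(h)=0$. Otherwise put $\kappa=\|\hat m'\hat m''\|$, so that $\hat h=\hat m'\hat m''/\kappa$. Then $\mu[h]\le\kappa^\lambda\mu[m']\mu[m'']$. Applying \eqref{eq:rho} at the two largest entries of $h$ gives $\kappa^2\rho(h)\le\rho(m')\rho(m'')$. The powers of $\kappa$ cancel in $\rho(h)^{\lambda/2}\mu[h]$, and the sum over $\sigma$ factorizes.

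\medskip\noindent\textbf{Part (iii).} For all $l,j$ we have $\hat m(l)\ge q(l,j)\hat h(j)/2$ and $p(l,j)\le2q(l,j)^\lambda$. Hence $\mu[m]\le4k\mu[h]$. Away from one maximizing state of $h$, every entry of $m$ is at most $(\rho(h)+k|q_g|)\|h\|$. Hence $\rho(m)\le2(\rho(h)+k|q_g|)$. Both claims follow from these two bounds, part (i), and $\rho(h)\le\rho(h)^{\lambda/2}$.\qed

\subsection{Proof of Lemma~\ref{lem:det}}

For $r\in[0,1]$, call $\psi$ \emph{$r$-flat} if $\psi(a)\ge r\psi(b)$ whenever $a\sim b$. Then $\psi(a)\ge r^{d(a,b)}\psi(b)$ for all $a,b$. Let $l_g=t_g^{1+\eps}$ in (G) and $l_g=\theta_g\ge t_g^{1+\eps}$ in (R). There is a constant $C_0\ge4$ such that, across any edge $g$,
\begin{equation}\label{eq:flat}
h\text{ is $r$-flat}\quad\Longrightarrow\quad m\text{ is $\max(l_g,r)/C_0$-flat}.
\end{equation}
In (G), this follows from $m(a)\ge l_g\|h\|$ and \eqref{eq:edge}. In (R), \eqref{eq:exp} shows that $m(a)$ is within a constant factor of $\sum_jl_g^{d(a,j)}h(j)$. This sum is $l_g$-flat as a function of $a$. If $r\ge l_g$, it also lies between $h(a)$ and $kh(a)$.

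The product of an $r'$-flat vector and an $r''$-flat vector is $r'r''$-flat. Also $l_g/C_0\ge C_0t_g^{1+2\eps}$. So \eqref{eq:flat} gives by induction that
\begin{equation}\label{eq:flat2}
m_{w\to y}\text{ is $C_0t_{w\to y}^{1+2\eps}$-flat}.
\end{equation}
As $d\le k-1$, this proves the first bound in (i). For $e=\{x,y\}$, name the endpoints so that $\bt_e=t_{y\to x}$. The second bound in (i) then follows from $L=h_{x\to y}^\top m_{y\to x}$ and \eqref{eq:edge}.

Put $r_e=\max(C_0\bt_e^{\,1+2\eps},\,l_e/C_0)$ and $J_e(a,b)=r_e^{d(a,b)}$. The message $m_{y\to x}$ is $r_e$-flat, so for all $a,b$,
\begin{equation}\label{eq:J}
L\ge h_{x\to y}(a)\,m_{y\to x}(a)\ge\tfrac12\,h_{x\to y}(a)\,J_e(a,b)\,h_{y\to x}(b).
\end{equation}
The resulting bound on $L$ is symmetric in the two endpoints. Applied at $\theta^*$, it gives (iii).

By \eqref{eq:J}, replacing $q_e$ by $J_e$ multiplies $L$ by at most $2k^2$. After this replacement both messages across $e$ are $r_e$-flat, so \eqref{eq:flat2} remains true everywhere. Therefore replacing $q_f$ by $J_f$ as well costs at most another factor $2k^2$. Entrywise, $|\partial_\alpha q_e|\le CJ_e/r_e$. This is immediate in (G) and follows from \eqref{eq:exp} in (R). Since $L$ is multilinear in the matrices with nonnegative coefficients, $|L_\alpha|\le CL/r_e$ and $|L_{\alpha\beta}|\le CL/(r_er_f)$. This proves (ii).\qed

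\subsection{Proof of Lemma~\ref{lem:link}}

If $g$ and $g'$ are linked, then $\min\hat m$ and $\min\hat m'$ are both at most $\|\hat m\hat m'\|<\min\hat m''$. So at most one pair of edges is linked at each vertex. The links therefore divide $E$ into paths of $T$, and these are the classes of $\lk$.

\medskip\noindent\textbf{Part (i).} Let $\xi_j$ and $\xi'_j$ be the normalized messages entering $y_j$ from $y_{j-1}$ and from $y_{j+1}$. Applying \eqref{eq:edge} along the path in each direction gives
\[
S_e\le\frac{2^{N+1}}W\prod_{j=0}^N\|\xi_j\hat m_j\|,\qquad S_f\le\frac{2^{N+1}}W\prod_{j=0}^N\|\xi'_j\hat m_j\|.
\]
Let $a$ maximize $m_j$, and put $\rho=\rho(m_j)$. The link at $y_j$ gives $\xi_j(a)\xi'_j(a)<\rho$. Hence
\[
\|\xi_j\hat m_j\|\,\|\xi'_j\hat m_j\|\le\max(\xi_j(a),\rho)\max(\xi'_j(a),\rho)\le\rho.
\]
Multiplying over $j$ proves (i).

\medskip\noindent\textbf{Part (ii).} At a vertex with edges $g,g',g''$, let $\Sigma=\sum_i\hat m(i)\hat m'(i)\hat m''(i)$. By \eqref{eq:edge},
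\[
S_g\le\frac2\Sigma,\qquad S_{g'}\ge\frac{\|\hat m\hat m''\|}{2\Sigma}\ge\frac{\min\hat m''}{2\Sigma}.
\]
Thus $S_g\le4S_{g'}/\min\hat m''$ always. If $g$ and $g'$ are not linked, then $\Sigma\ge(\min\hat m'')^2$, so $S_g\le2(\min\hat m'')^{-2}$. Use the latter bound at a vertex $y_j$ where the path is not linked, and the former at $y_{j+1},\dots,y_N$. This proves (ii).\qed

\end{document}
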